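\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\CS}{CS}
\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\F{\mathscr{F}}
\def\I{\mathscr{I}}
\def\W{\mathscr{W}}
\def\Z{\mathscr{Z}}
\def\vs{\varsigma}
\def\ep{\varepsilon}

\begin{document}
\title{Asymptotic Spectral Flow in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
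\maketitle

\textbf{Abstract}: We prove an asymptotic formula for the spectral flow of the Dirac operators $D_0+rc(a)$ as $r\to\infty$, where $a$ is a one-form with values in the endomorphisms of a bundle of arbitrary rank. The main term is not the Chern--Simons functional of the connection. It is the abelian Chern--Simons integral of the Liouville form over a cycle in the cotangent bundle, and the formula holds for self-adjoint elliptic operators of first order with a large potential. We deduce an asymptotic formula for the $\eta$-invariant. For bundles of rank two on an $n$-manifold, both invariants grow at most like $r^{(n+3)/2}$, and this rate is attained. The proof deforms the product of symbols in a superconnection heat trace.

\section{Introduction}

Spectral flow counts, with signs, the eigenvalues that pass through zero along a path of self-adjoint elliptic operators. It goes back to Atiyah, Patodi and Singer \cite{APS}, who tied it to the $\eta$-invariant. Its growth along a ray of connections was estimated by Taubes, first for the Weinstein conjecture in dimension three \cite{T2} and then in every odd dimension and rank \cite{T1}.

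Let $M$ be a closed Riemannian spin manifold of dimension $n=2m+1\geqslant3$, with spinor bundle $S$. Let $E$ be a Hermitian bundle of rank $k$ with a unitary connection $\nabla^E$, and let $a\in\Omega^1(M,\mathfrak u(E))$. The connection $\nabla^E+ra$ has curvature $F_r$ and Dirac operator $D_r=D_0+rc(a)$. The spectral flow $\sfl(r)$ of $\{D_s\}_{s\in[0,r]}$ satisfies
\begin{equation}\label{aps}
\begin{split}
\sfl(r)&=\CS(r)+\bar\eta(D_r)-\bar\eta(D_0),\\
\CS(r)&=\frac1{(2\pi i)^{m+1}}\int_0^r\!\int_M\hat A(M)\wedge\tr[a\wedge e^{F_s}]\,\d s,
\end{split}
\end{equation}
where $\bar\eta$ is the reduced $\eta$-invariant and $\hat A(M)$ is written without factors of $2\pi i$. Dai and Li \cite{DL} proved that $|\bar\eta(D_r)|\leqslant CR^{n/2}$ for large $R=\sup|F_r|$. For a line bundle $R=O(r)$, so the error lies half a power below the top term $r^{(n+1)/2}$ of $\CS(r)$. In higher rank, $R$ has order $r^2$ as soon as $a\wedge a\neq0$. The error $r^n$ is then at least as large as $\CS(r)$, and the leading term of the spectral flow is left undetermined. This is the problem we address.

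Our main result needs no Clifford structure. Let $D_0$ be any self-adjoint elliptic differential operator of first order on a Hermitian bundle over a closed $n$-manifold $M$. Let $V$ be a smooth Hermitian endomorphism and put $D_r=D_0+rV$. Normalize the principal symbol $\gamma$ by $e^{-if}D_0e^{if}=D_0+\gamma(\d f)$, and set
\[
\sigma(x,\xi)=\gamma(\xi)+V(x),\qquad \mu=\min|\mathrm{spec}\,\sigma|,\qquad\Sigma=\{\mu=0\}\subset T^*M .
\]
Let $\theta=\sum\xi_j\d x^j$ and $\omega=\d\theta$. We orient and measure $T^*M$ by $\omega^n/n!$. The size of the compact set $\Sigma$ enters through the condition
\begin{equation}\label{kappa}
\vol\{\mu\leqslant t\}\leqslant Ct^\kappa\qquad(0<t\leqslant1).
\end{equation}
This always holds for some $\kappa>0$, because $\det\sigma$ is an elliptic polynomial in $\xi$.

\begin{thm}\label{main1}
Suppose that \eqref{kappa} holds with $2p<\kappa<2p+2$, where $p\in\{0,\dots,n-1\}$. As $\tau\to\infty$, the component of degree $2p+1$ of Quillen's odd Chern character form of $\tau\sigma$ converges to a closed current $\Z$ supported in $\Sigma$, and
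\[
\sfl(r)=\frac1{(n-p)!}\Big(\frac r{2\pi}\Big)^{n-p}\int_\Z\theta\wedge(\d\theta)^{n-p-1}+O(r^{n-\kappa/2}).
\]
\end{thm}

Nothing is assumed about the smoothness of $\Sigma$, the multiplicities of $\sigma$, or the restriction of $\omega$ to $\Sigma$. For $p=0$ the formula is a Weyl law. For a Dirac operator twisted by a line bundle we have $\kappa=n$, the cycle $\Z$ is the graph of $ia$, and we recover Taubes' formula with the error of Dai and Li. In higher rank, all intermediate values of $p$ occur.

To make this explicit, write $a=i\alpha+a^0$ with $\alpha$ a real one-form and $a^0$ trace-free. Let $W_x\subset T^*_xM$ be the span of the real components of $a^0_x$, so that $\dim W_x\leqslant\min(n,k^2-1)$. Fix an odd $\rho$ with $3\leqslant\rho\leqslant n$ and $\dim W_x\leqslant\rho$ for all $x$. One may always take $\rho=n$, and one may take $\rho=3$ if $k=2$. The set
\[
\W=\{(x,\xi):\ \dim W_x=\rho,\ \xi+\alpha_x\in W_x\}
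\]
is a submanifold of $T^*M$ of dimension $n+\rho$. Along $\W$ the symbol $\sigma$ reduces to a $\rho$-dimensional Dirac symbol, and we let $\nu$ be half its signature. Signs are fixed in Section \ref{reduction}. For $\rho=n$, simply $\nu=\frac12\sig\sigma$.

\begin{thm}\label{main2}
Let $d=\frac{n+\rho}2$ and $\delta=2^{-(\rho+1)/2}k^{-1}$. For every smooth $a$ as above,
\[
\sfl(r)=H(a)\,r^d+O(r^{d-\delta}),\qquad H(a)=\frac1{(2\pi)^d\,d!}\int_\W\nu\,\omega^d .
\]
If $k=2$ and $\rho=3$, this holds with $\delta=\frac12$. If $k\geqslant2^{(\rho-1)/2}$, then every $M$ and $E$ admit such an $a$ with $H(a)\neq0$.
\end{thm}

The polynomial $\CS(r)$ has degree at most $d$. Let $H_{\CS}(a)$ be its coefficient of $r^d$. The discrepancy between the two coefficients is the leading coefficient of the $\eta$-invariant.

\begin{thm}\label{main3}
In the situation of Theorem \ref{main2},
\[
\bar\eta(D_r)=\big(H(a)-H_{\CS}(a)\big)r^d+O(r^{d-\delta}).
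\]
\begin{itemize}
\item[(1)] If $k\geqslant\frac{\rho+1}2$, then every $M$ and $E$ admit such an $a$ with $H(a)\neq H_{\CS}(a)$.
\item[(2)] Let $n=3$ and $k=2$. If $\tr[a^3]$ does not change sign and is not identically zero, then $0<H(a)/H_{\CS}(a)\leqslant\frac16$. The constant $\frac16$ is attained.
\end{itemize}
\end{thm}

So the bound $O(r^n)$ of Dai and Li is optimal for $k\geqslant\frac{n+1}2$, while for $k=2$ the optimal bound is $O(r^{(n+3)/2})$. In case (2), the $\eta$-invariant cancels at least five sixths of the Chern--Simons term. For generic $a$ the error can be lowered to a full power.

\begin{thm}\label{main4}
Let $\rho=n$, and suppose that $n=3$ and $k\geqslant2$, or that $k\geqslant2^nn^2$. Then $\sfl(r)=H(a)r^n+O(r^{n-1})$ for all $a$ in a $C^1$-open and $C^\infty$-dense set.
\end{thm}

Section 3 proves Theorem \ref{main1}. The heat operator is used in \cite{DL} up to time $R^{-1}\sim r^{-2}$. We use it at the much later time $r^{-1}$, where the semiclassical expansion has no small parameter left. We therefore deform the composition of symbols into the pointwise product, and show that a superconnection heat trace satisfies a nilpotent linear differential equation along the way, up to divergences. Section 4 computes $\Z$ for Dirac operators and proves the other three theorems.

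For line bundles, the error has been studied by Tsai \cite{Ts} and Savale \cite{S1,S2,S3}. Savale obtains $o(r^{n/2})$ in general, and $O(r^m)$ for contact forms with suitable metrics. We do not improve on these results. The case $p=0$ of Theorem \ref{main1} is within reach of standard semiclassical methods, and Theorem \ref{main4} rests on a theorem of Ivrii \cite{I}. Superconnection forms are due to Quillen \cite{Q}, and their convergence to currents was studied by Bismut \cite{B} under a nondegeneracy condition. Differentiating a Chern character in the deformation parameter is an idea from algebraic index theory \cite{Fe,G2,ENN}, which also underlies the generalized St\v{r}eda formula \cite{PS}. The K-theoretic charge of a Fermi surface appears in \cite{H}, and its relation to spectral flow for isolated degeneracies in \cite{Fa}. The fibres of $\Sigma$ are known as Clifford spectra; see \cite{BD,DLS}, which include examples built from Pauli and gamma matrices.

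Two points remain open. We do not claim that the error in Theorem \ref{main2} is optimal. We also do not know whether the coefficients in Theorems \ref{main2} and \ref{main3} can be nonzero for every $k$ with $k^2>\rho$.

\section{Preliminaries}

This section fixes conventions, recalls the standard tools, and constructs $\Z$.

\subsection{Clifford algebra and the symbol}

In any odd dimension $\rho$, let $\gamma_1,\dots,\gamma_\rho$ be anticommuting Hermitian involutions of $\C^{2^{(\rho-1)/2}}$ with $\gamma_1\cdots\gamma_\rho=(-i)^{(\rho-1)/2}$. On $M$ we take $\gamma_j=ic(e^j)$ for an oriented orthonormal coframe. This is the normalization for which \eqref{aps} holds. For a tuple $Y$ of Hermitian $k\times k$ matrices put
\[
L(Y)=\sum_j\gamma_j\otimes Y_j .
\]
If $a=i\sum X_je^j$ and $V=c(a)$, then $\sigma=L(\xi+X)$.

\begin{lem}\label{range}
Let $Y=(Y_1,\dots,Y_\rho)$ with $\rho\geqslant3$.
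\begin{itemize}
\item[(1)] If $L(Y)$ is invertible and $\sum u_jY_j\geqslant0$ for a unit vector $u$, then $\sig L(Y)=0$.
\item[(2)] If $L(Y)$ is singular or $\sig L(Y)\neq0$, then there is a matrix $\Xi\geqslant0$ of trace one with $\tr[\Xi Y_j]=0$ for all $j$.
\end{itemize}
\end{lem}

\begin{proof}
The anticommutator of $L(Y)+t\gamma(u)$ with $\gamma(u)$ is $2(t+\sum u_jY_j)$. Hence $L(Y)+t\gamma(u)$ is invertible for all $t>0$, and also for $t=0$ if $\sum u_jY_j>0$. Since $\sig\gamma(u)=0$, (1) follows. If there is no $\Xi$ as in (2), a hyperplane separates $0$ from the compact convex set of vectors $(\tr[\Xi Y_j])_j$. This gives $u$ with $\sum u_jY_j>0$.
\end{proof}

\subsection{Spectral flow and the heat operator}

From here to the end of Section 3, $D_r=D_0+rV$ is as in Theorem \ref{main1}. Its eigenvalues can be labelled as analytic functions of $r$, with derivatives bounded by $\|V\|$. We count zero as positive. Let $\phi$ be a real Schwartz function of integral one, and put
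\[
\Phi(\lambda)=\int_{-\infty}^\lambda\phi,\qquad g=1_{[0,\infty)}-\Phi .
\]
Let $B_s$ be $D_s$ times a smooth positive function of $s$. Summing over the eigenvalues gives, as in \cite{G1},
\begin{equation}\label{smooth}
\sfl(r)-\sfl(r_0)=\int_{r_0}^r\Tr[\dot B_s\phi(B_s)]\,\d s+\Tr g(B_r)-\Tr g(B_{r_0}).
\end{equation}

\subsection{Superconnections and the cycle $\Z$}

Adjoin to the endomorphism-valued forms on $T^*M$ an odd element $\vs$ with $\vs^2=-1$, which commutes with endomorphisms and anticommutes with one-forms. The functional $\tr_\vs[A+A'\vs]=\tr A'$ vanishes on supercommutators. Let $\nabla$ be a unitary connection pulled back from $M$, and set
\begin{gather*}
\A_\tau=\nabla+\tau\sigma\vs,\qquad\A_\tau^2=\nabla^2+\tau(\nabla\sigma)\vs-\tau^2\sigma^2,\\
\ch_q(\tau)=\frac1{\sqrt\pi}\Big(\frac i{2\pi}\Big)^q\tr_\vs\big[e^{\A_\tau^2}\big]^{(2q+1)} .
\end{gather*}
Here $(j)$ denotes the component of degree $j$. These forms are closed, and along any path of superconnections \cite{Q}
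\begin{equation}\label{trans}
\partial_t\tr_\vs[e^{\A^2}]=\d\tr_\vs[\dot\A e^{\A^2}].
\end{equation}

\begin{lem}\label{cycle}
Assume \eqref{kappa} with $2p<\kappa<2p+2$. There is a closed flat current $\Z$ of dimension $2n-2p-1$, supported in $\Sigma$ and independent of $\nabla$, with the following property. If $\beta$ and $\d\beta$ grow at most polynomially, then for $\tau\geqslant1$
\[
\int_{T^*M}\beta\wedge\ch_q(\tau)=\begin{cases}\int_\Z\beta+O(\tau^{2q-\kappa}),&q=p,\\ O(\tau^{2q-\kappa}),&q\neq p.\end{cases}
\]
\end{lem}

\begin{proof}
By \eqref{kappa} and ellipticity, for each $l$ and all large $N$,
\begin{equation}\label{weight}
\int_{T^*M}(1+|\xi|)^l(1+\tau\mu)^{-N}\,\frac{\omega^n}{n!}=O(\tau^{-\kappa}).
\end{equation}
Expand $e^{\A_\tau^2}$ in its finite Volterra series, whose terms are integrals over simplices of products of the matrices $e^{-s_j\tau^2\sigma^2}$ and $\nabla^2+\tau(\nabla\sigma)\vs$. We have $|\tau\sigma e^{-s\tau^2\sigma^2}|\leqslant Cs^{-1/2}e^{-s\tau^2\mu^2/2}$. So the components of degree $j$ of both $e^{\A_\tau^2}$ and $\tau\sigma e^{\A_\tau^2}$ are bounded by
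\begin{equation}\label{volterra}
C\tau^j(1+|\xi|)^je^{-\tau^2\mu^2/2}.
\end{equation}
Let $I(\tau)=\int\beta\wedge\ch_q(\tau)$. From \eqref{trans}--\eqref{volterra} and Stokes' theorem,
\[
I(\tau)=O(\tau^{2q+1-\kappa}),\qquad I'(\tau)=O(\tau^{2q-1-\kappa}).
\]
For $q>p$, integrate $I'$ from $1$ to $\tau$. For $q\leqslant p$, integrate it from $\tau$ to $\infty$. The limit $I(\infty)$ vanishes for $q<p$ by the first bound, and defines $\Z$ for $q=p$.

The support lies in $\Sigma$ by \eqref{volterra}. The argument exhibits $\Z$ as $\ch_p(1)$ plus the differential of an integrable form, so $\Z$ is flat \cite[4.1.18]{F}. By \eqref{trans}, a change of $\nabla$ changes $I(\tau)$ by $O(\tau^{2q-1-\kappa})$.
\end{proof}

\subsection{Weyl calculus}\label{weyl}

For an order function $\mathsf m$ on $\R^{2n}$, let $S(\mathsf m)$ consist of the matrix functions whose derivatives of all orders $\geqslant 0$ are $O(\mathsf m)$. Let $\Op_\hbar$ be the Weyl quantization and $\star_\hbar$ the corresponding product of symbols, so that $\star_0$ is the pointwise product. We use the following facts from \cite[Chapters 7--9]{DS} and \cite[Chapters 4, 8]{Zw}.
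\begin{itemize}
\item[(a)] The product $\star_\hbar:S(\mathsf m)\times S(\mathsf m')\to S(\mathsf m\mathsf m')$ is bounded uniformly in $\hbar\in[0,1]$, with bounds depending on the order functions only through their defining constants. It is smooth in $\hbar$, and
\begin{equation}\label{moyal}
\partial_\hbar(A\star_\hbar A')=\tfrac i2J^{jl}\,\partial_jA\star_\hbar\partial_lA' .
\end{equation}
Here repeated indices are summed, $J^{j,n+j}=-J^{n+j,j}=1$ for $j\leqslant n$, and the other entries vanish.
\item[(b)] (Calder\'on--Vaillancourt and Beals.) A family of symbols $A$, with $0<\hbar\leqslant1$, is bounded in $S(1)$ if and only if $\|\Op_\hbar(\partial^IA)\|$ is bounded for each multi-index $I$.
\item[(c)] $\Tr[\Op_\hbar(A)\Op_\hbar(A')]=(2\pi\hbar)^{-n}\int\tr[AA']$ for $A\in C_c^\infty$ and $A'\in S(1)$.
\end{itemize}

\section{Variation of the spectral flow}

Throughout this section we assume \eqref{kappa} with $2p<\kappa<2p+2$, and write
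\[
h=r^{-1},\qquad\ep=r^{-1/2},\qquad B=\ep D_r .
\]

\subsection{Localization and rescaling}

In a coordinate chart $U$, with a unitary frame and acting on half-densities, we have $hD_r=\Op_h(\sigma+hV_0)$ for a Hermitian matrix function $V_0(x)$. Let $\chi\in C_c^\infty(U)$ and $\varphi=\chi(x)\psi(\xi)$, where $\psi\in C_c^\infty(\R^n)$ equals one on a ball so large that $\varphi=\chi$ near $\Sigma$. Choose a real $\tilde\chi\in C_c^\infty(T^*U)$ equal to one on an open set $\mathscr U\supset\mathrm{supp}\,\varphi$. In the variables $w\in\R^{2n}$ given by $(x,\xi)=\ep w$, define
\[
b(w)=\ep^{-1}\big(\tilde\chi\cdot(\sigma+\ep^2V_0)\big)(\ep w).
\]
This is a compactly supported Hermitian symbol. It is large, but its derivatives of positive order are bounded uniformly in $r$. For a Schwartz function $f$, let $f_\hbar(b)$ be the symbol of $f(\Op_\hbar b)$, and let $f_0(b)=f(b)$.

\begin{lem}\label{local}
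For a Schwartz function $f$ and a smooth endomorphism $A$,
\[
\Tr[\chi Af(B)]=(2\pi)^{-n}\int\tr\big[(\varphi A)(\ep w)\,f_1(b)(w)\big]\,\d w+O(h^\infty).
\]
\end{lem}

\begin{proof}
Let $Q=\Op_h(\varphi A)$. Let $Q_0,\dots,Q_N$ quantize scalar functions in $C_c^\infty(\mathscr U)$, each equal to one near the supports of $\varphi$ and of its predecessors. We cut off all these kernels to a compact subset of $U\times U$, which changes the operators by $O(h^\infty)$ in the trace norm $\|\cdot\|_1$. They then act on both $M$ and $\R^n$.

The operator $hD_r$ is elliptic on the microsupport of $\chi A-Q$. Hence $\chi A-Q=A_N(hD_r)^N+O(h^N)$ in operator norm, with $A_N$ uniformly bounded. The eigenvalues of $D_r$ are within $r\|V\|$ of those of $D_0$, so any Schwartz function of $B$ has trace norm $O(h^{-n})$. Since $hD_r=\ep B$, we get $\Tr[(\chi A-Q)f(B)]=O(\ep^Nh^{-n})$.

Put $\tilde B=\ep^{-1}\Op_h(\tilde\chi\cdot(\sigma+hV_0))$ and $u_j(t)=(1-Q_j)e^{it\tilde B}Q$. Because $Q_j$ is scalar, $\|[\tilde B,Q_j]\|=O(\ep)$. In trace norm,
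\[
(\partial_t-i\tilde B)u_j=i[\tilde B,Q_j]u_{j-1}+O(h^\infty),\qquad u_j(0)=O(h^\infty).
\]
By induction, $\|u_j(t)\|_1\leqslant Ch^{-n}\ep^j(1+|t|)^j$. Moreover,
\[
BQ_N-Q_N\tilde B=[\tilde B,Q_N](1-Q_{N-1})+O(h^\infty).
\]
Duhamel's formula on $M$ therefore gives
\[
\|e^{itB}Q-Q_Ne^{it\tilde B}Q\|_1\leqslant Ch^{-n}\ep^N(1+|t|)^N .
\]
As $N$ is arbitrary, Fourier inversion yields $\Tr[f(B)Q]=\Tr[f(\tilde B)Q]+O(h^\infty)$. Dilation by $\ep$ conjugates $\tilde B$ to $\Op_1(b)$, and (c) finishes the proof.
\end{proof}

\subsection{Uniform estimate on the heat symbol}

The function $\mathsf m=1+\min|\mathrm{spec}\,b|$ is Lipschitz uniformly in $r$, so it is an order function with uniform constants. From now on, membership in a symbol class includes uniformity in $r\geqslant1$, in $\hbar\in[0,1]$ and in any auxiliary parameter. Put $\I=\bigcap_NS(\mathsf m^{-N})$. By (a), this is an ideal in $S(1)$ for every $\star_\hbar$.

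\begin{lem}\label{symbol}
If $f$ is a Schwartz function, then $f_\hbar(b)\in\I$. Moreover, $f_\hbar(\sqrt s\,b)$ lies in $S(1)$ for $0\leqslant s\leqslant1$, and in $\I$ if $s$ is also bounded away from zero.
\end{lem}

\begin{proof}
The case $\hbar=0$ follows from the argument below with matrices in place of operators, so let $\hbar>0$ and $T=\Op_\hbar b$. Differentiation of symbols is a derivation on operators, and
\[
\partial_je^{itT}=i\int_0^te^{i(t-s)T}\Op_\hbar(\partial_jb)e^{isT}\,\d s .
\]
Iterating gives $\|\partial^Ie^{itT}\|\leqslant C(1+|t|)^{|I|}$. By Fourier inversion and (b), $f_\hbar(b)\in S(1)$.

The pointwise inverse $G=(b+i)^{-1}$ lies in $S(\mathsf m^{-1})$. Integrating \eqref{moyal}, in which only derivatives of $b$ occur, we find $G\star_\hbar(b+i)=1+G'$ with $G'\in S(\mathsf m^{-1})$. With $\tilde f(\lambda)=(\lambda+i)f(\lambda)$,
\[
f_\hbar(b)=G\star_\hbar\tilde f_\hbar(b)-G'\star_\hbar f_\hbar(b).
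\]
Induction on $N$, for all $f$ at once, gives $f_\hbar(b)\in S(\mathsf m^{-N})$. The same proof applies to $\sqrt s\,b$.
\end{proof}

For $\ep w\in\mathscr U$ we have $\mathsf m(w)\geqslant c(1+\ep^{-1}\mu(\ep w))$. So \eqref{weight} implies
\begin{equation}\label{size}
\int\varphi'(\ep w)A(w)\,\d w=O(r^{n-\kappa/2})\qquad(A\in\I,\ \varphi'\in C_c^\infty(\mathscr U)).
\end{equation}
With Lemma \ref{local} and a partition of unity, this proves that for every Schwartz function $f$,
\begin{equation}\label{count}
\Tr f(B)=O(r^{n-\kappa/2}).
\end{equation}

\subsection{Deformation of the product}

For scalar-valued forms $\Omega,\Omega'$ on $\R^{2n}$, write $\Omega\equiv\Omega'$ if each coefficient $u$ of $\Omega-\Omega'$ satisfies
\[
\int\varphi'(\ep w)u(w)\,\d w=O(\ep\,r^{n-\kappa/2})\qquad\text{for every }\varphi'\in C_c^\infty(\mathscr U),
\]
uniformly in $\hbar$. By \eqref{size} and integration by parts, $\partial_ju\equiv0$ for $u\in\I$.

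Extend $\star_\hbar$ to matrix-valued forms with $\vs$ adjoined. Suppose that $A'\in\I$ and that the first derivatives of $A$ lie in $S(1)$. By \eqref{moyal} and the antisymmetry of $J$,
\begin{equation}\label{div}
A\star_\hbar A'-AA'=\tfrac i2J^{jl}\,\partial_l\int_0^\hbar\partial_jA\star_sA'\,\d s,
\end{equation}
and similarly in the opposite order. Thus, modulo $\equiv$, we may replace the $\star_\hbar$-product of $A$ and $A'$ by the pointwise one inside $\tr_\vs$. In particular, $\tr_\vs$ vanishes on their supercommutator.

For the rest of this subsection, products, exponentials and supercommutators refer to $\star_\hbar$. Let
\[
\A=\d+b\vs,\qquad\F=\A^2=(\d b)\vs-b^2,\qquad\Omega_\hbar=\tr_\vs[e^\F].
\]
Here $e^{s\F}$ is given by its finite Volterra series in $(\d b)\vs$. In each term one of the simplex variables is at least $1/(2n+1)$. By Lemma \ref{symbol},
\begin{equation}\label{expF}
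e^{s\F}\in S(1)\quad(0\leqslant s\leqslant1),\qquad e^{s\F}\in\I\quad(\tfrac12\leqslant s\leqslant1).
\end{equation}
Let $\iota_j$ be contraction with $\partial/\partial w^j$, and put $\Lambda=\sum_{j=1}^n\iota_j\iota_{n+j}$.

\begin{prop}\label{deform}
We have $\partial_\hbar\Omega_\hbar\equiv i\Lambda\Omega_\hbar$. Consequently $\Omega_1\equiv e^{i\Lambda}\Omega_0$.
\end{prop}

\begin{proof}
Put $b_j=(\partial_jb)\vs$. Then
\[
\iota_j\F=b_j,\qquad\partial_j\F=[\A,b_j],\qquad\partial_\hbar\F=\tfrac i2J^{jl}b_jb_l,\qquad[\A,e^{s\F}]=0 .
\]
The first identity and \eqref{expF} give
\begin{equation}\label{contract}
\iota_je^\F=\int_0^1e^{(1-s)\F}b_je^{s\F}\,\d s,\qquad\iota_j\Omega_\hbar\equiv\tr_\vs[e^\F b_j].
\end{equation}
Compare the equations $\partial_se^{s\F}=\F e^{s\F}$ for two values of $\hbar$. Duhamel's formula and (a) show that $e^{s\F}$ is $C^1$ in $\hbar\in[0,1]$, and that
\begin{equation}\label{dh}
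\partial_\hbar e^\F=\tfrac i2J^{jl}\int_0^1e^{(1-s)\F}\big(b_jb_le^{s\F}+\partial_j\F\,\partial_le^{s\F}\big)\,\d s .
\end{equation}
Set
\[
K_{jl}=\int_0^1e^{(1-s)\F}\,b_j\,\partial_le^{s\F}\,\d s,
\]
which lies in $\I$ by \eqref{expF}. Applying $\partial_l$ to $[\A,e^{s\F}]=0$ gives $[\A,\partial_le^{s\F}]=e^{s\F}b_l-b_le^{s\F}$. Since $b_j$ is odd,
\[
[\A,K_{jl}]=\int_0^1e^{(1-s)\F}\big(\partial_j\F\,\partial_le^{s\F}+b_jb_le^{s\F}-b_je^{s\F}b_l\big)\,\d s .
\]
So \eqref{dh} becomes the exact identity
\[
\partial_\hbar e^\F=\tfrac i2J^{jl}\big([\A,K_{jl}]+(\iota_je^\F)b_l\big).
\]
Now $\tr_\vs[\A,K_{jl}]=\d\tr_\vs K_{jl}+\tr_\vs[b\vs,K_{jl}]\equiv0$, because \eqref{div} involves only derivatives of $b$. By \eqref{contract},
\[
\tr_\vs[(\iota_je^\F)b_l]=\iota_j\tr_\vs[e^\F b_l]\equiv\iota_j\iota_l\Omega_\hbar .
\]
As $J^{jl}\iota_j\iota_l=2\Lambda$, the first assertion follows. The operator $\Lambda$ is nilpotent with constant coefficients. Integrating $\partial_\hbar(e^{-i\hbar\Lambda}\Omega_\hbar)\equiv0$ gives the second.
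\end{proof}

\subsection{Computing the variation}

\begin{prop}\label{variation}
As $r\to\infty$,
\[
\frac{\Tr[Ve^{-B^2}]}{\sqrt{\pi r}}=\sum_{q=0}^{n-1}\frac{r^{n-q-1}}{(2\pi)^{n-q}}\int_{T^*M}\theta\wedge\frac{\omega^{n-q-1}}{(n-q-1)!}\wedge\ch_q(\sqrt r)+O(r^{n-1-\kappa/2}).
\]
\end{prop}

\begin{proof}
Let $f(\lambda)=e^{-\lambda^2}$. Since $\sigma-V$ is linear in $\xi$, for $\ep w\in\mathscr U$ we have
\[
V=\ep b-\ep^2V_0-\sum_{j=1}^n\xi_j\,\partial_{n+j}b .
\]
The pointwise product $bf_1(b)$ lies in $\I$ by Lemma \ref{symbol} and \eqref{div}, so the first two terms are negligible. By \eqref{div}, \eqref{contract} and Proposition \ref{deform},
\[
\tr[f_1(b)\,\partial_{n+j}b]\equiv\iota_{n+j}\Omega_1^{(1)}\equiv\sum_q\frac{(i\Lambda)^q}{q!}\,\iota_{n+j}\Omega_0^{(2q+1)} .
\]
We insert this in Lemma \ref{local}, using the test functions $\varphi'=\xi_j\varphi$, and return to the coordinates $(x,\xi)$. Each contraction produces a factor $\ep$, and $\d w$ produces $\ep^{-2n}$. The form $\Omega_0$ becomes $\Omega=\tr_\vs[e^{\A'^2}]$, where $\A'=\d+(\sqrt r\sigma+\ep V_0)\vs$. With $\mathcal R=\sum\xi_j\partial_{\xi_j}$,
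\[
\frac{\Tr[\chi Ve^{-B^2}]}{\sqrt{\pi r}}=-\sum_q\frac{i^qr^{n-q-1}}{\sqrt\pi(2\pi)^n}\int\varphi\,\frac{\Lambda^q}{q!}\iota_{\mathcal R}\Omega^{(2q+1)}\,\frac{\omega^n}{n!}+O(r^{n-1-\kappa/2}).
\]
For a $2q$-form $\beta$, one checks on monomials that $\frac{\Lambda^q\beta}{q!}\frac{\omega^n}{n!}=\beta\wedge\frac{\omega^{n-q}}{(n-q)!}$. Contracting $\Omega^{(2q+1)}\wedge\omega^{n-q}=0$ with $\mathcal R$, and using $\iota_{\mathcal R}\omega=\theta$, we obtain
\[
-\frac{\Lambda^q}{q!}\iota_{\mathcal R}\Omega^{(2q+1)}\,\frac{\omega^n}{n!}=\theta\wedge\frac{\omega^{n-q-1}}{(n-q-1)!}\wedge\Omega^{(2q+1)} .
\]
Finally, join $\A'$ linearly to $\A_\tau$, with $\tau=\sqrt r$. Along this path the transgression form in \eqref{trans} is $O(\tau^{2q-1}(1+\tau\mu)^{-N})$ in degree $2q$ on $\mathrm{supp}\,\varphi$. So the $q$-th integral changes by $O(\tau^{2q-1-\kappa})$, which is within the error. Replacing $\varphi$ by $\chi$ costs an exponentially small amount, by \eqref{volterra}. Now sum over a partition of unity.
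\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply \eqref{smooth} on $[1,r]$ with $\phi(\lambda)=\pi^{-1/2}e^{-\lambda^2}$ and $B_s=s^{-1/2}D_s$. Then $|g(\lambda)|\leqslant e^{-\lambda^2}$ and $\dot B_s=s^{-1/2}V-B_s/2s$. Since $\kappa<2n$, \eqref{count} gives
\[
\sfl(r)=\int_1^r\frac{\Tr[Ve^{-B_s^2}]}{\sqrt{\pi s}}\,\d s+O(r^{n-\kappa/2}).
\]
By Proposition \ref{variation} and Lemma \ref{cycle}, the integrand equals
\[
\frac{s^{n-p-1}}{(2\pi)^{n-p}(n-p-1)!}\int_\Z\theta\wedge\omega^{n-p-1}+O(s^{n-1-\kappa/2}).
\]
Integration in $s$ proves the theorem.
\end{proof}

\section{The asymptotics for Dirac operators}

We now take $V=c(a)$ and $2p=n-\rho$, so that $d=n-p$.

\subsection{Reduction of the symbol}\label{reduction}

Choose an oriented orthonormal coframe at $x$ whose last $\rho$ elements span a space containing $W_x$. Write $S=S''\otimes S'$. The matrices $\gamma_1,\dots,\gamma_{2p}$ act on $S''$, with grading $\Gamma=i^p\gamma_1\cdots\gamma_{2p}$, and the remaining ones are $\Gamma$ tensored with the $\rho$-dimensional gamma matrices on $S'$. Then
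\begin{equation}\label{split}
\sigma=\sum_{j\leqslant2p}\zeta_j\gamma_j+\Gamma\otimes L,\qquad\sigma^2=|\zeta|^2+L^2,
\end{equation}
where $\zeta_j=\xi_j+\alpha_j$ and $L=L((\xi_j+X_j)_{j>2p})$.

Over the open set $M_\rho=\{\dim W_x=\rho\}$ such coframes can locally be chosen smoothly, and $\W=\{\zeta=0\}$. We put $\nu=\frac12\sig L$ where $L$ is invertible, and $\nu=0$ on the remaining null set. We co-orient $\W$ by $\d\zeta_1\wedge\dots\wedge\d\zeta_{2p}$. Reversing the orientation of $W_x$ reverses both $\nu$ and the co-orientation, so $\beta\mapsto\int_\W\nu\beta$ is independent of choices.

\begin{lem}\label{generalk}
Condition \eqref{kappa} holds with $\kappa=2p+1/N$, where $N=2^{(\rho-1)/2}k$.
\end{lem}

\begin{proof}
If $\mu\leqslant t\leqslant1$, then $\xi$ is bounded, $|\zeta|\leqslant t$ and $|\det L|\leqslant Ct$. Up to sign, $\det L$ is a monic polynomial of degree $N$ in $\xi_n$. So $\xi_n$ lies within $(Ct)^{1/N}$ of one of its roots. Apply Fubini's theorem.
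\end{proof}

\subsection{Computing the cycle}

\begin{prop}\label{explicit}
The set $\{\nu\neq0\}\subset\W$ is bounded and has finite $(n+\rho)$-dimensional volume. For every form $\beta$ of degree $n+\rho-1$,
\begin{equation}\label{stokes}
\int_\Z\beta=\int_\W\nu\,\d\beta .
\end{equation}
\end{prop}

\begin{proof}
First let $\beta$ be compactly supported over a small open subset of $M_\rho$. We may use the trivial connection in the frame of \eqref{split}. Then $\A_\tau^2$ is the sum of the commuting elements
\[
\tau\sum_j\d\zeta_j\gamma_j\vs-\tau^2|\zeta|^2\qquad\text{and}\qquad\tau(\Gamma\otimes\d L)\vs-\tau^2L^2 .
\]
A term of $e^{\A_\tau^2}$ with an odd power of $\vs$ has nonzero trace over $S''$ only if it contains
\[
\prod_{j\leqslant2p}(\d\zeta_j\gamma_j\vs)=(-i)^p\,\Gamma\,\d\zeta_1\wedge\dots\wedge\d\zeta_{2p} .
\]
Since $\dim S''=2^p$, this gives
\[
\ch_p(\tau)=\d\Big(\tfrac12\tr[\mathrm{erf}(\tau L)]\;\pi^{-p}\tau^{2p}e^{-\tau^2|\zeta|^2}\,\d\zeta_1\wedge\dots\wedge\d\zeta_{2p}\Big).
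\]
The matrix $L$ is independent of $\zeta$ and invertible almost everywhere. Integration by parts and dominated convergence prove \eqref{stokes} for such $\beta$.

It remains to show that nothing is concentrated over $M'=M\setminus M_\rho$. In a local unitary frame of $E$, let $a_1,a_2,\dots$ be the real components of $a^0$. For each index set $I$ consider the smooth map
\[
\Psi_I(x,t)=\Big(x,-\alpha+\sum_{l\in I}t_la_l\Big).
\]
Where $\nu\neq0$, Lemma \ref{range}(2) gives $\xi+\alpha=i\tr[\Xi a^0]$, a combination of the $a_l$ with bounded coefficients. Choose $\rho$ of the $a_l(x)$ spanning a parallelepiped of maximal volume. By Cramer's rule, $\xi+\alpha$ is a bounded combination of these. Hence $\{\nu\neq0\}$ is covered by finitely many images of compact sets under maps $\Psi_I$ with $|I|=\rho$. This proves the first assertion. It also shows that the right side of \eqref{stokes} is the boundary of a rectifiable current, and so is flat.

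The difference of the two sides is thus a flat current of dimension $n+\rho-1$ supported over $M'$. Its support also lies in $\Sigma$. Indeed, let points of $\W$ converge to $(x,\xi)\notin\Sigma$ with $x\in M'$. Along a subsequence their coframes converge, and the matrices $L$ converge to an invertible $L(Y)$. Since $\dim W_x<\rho$, some nontrivial combination of the $Y_j$ is scalar. By Lemma \ref{range}(1), $\sig L(Y)=0$. So $\nu$ vanishes near $(x,\xi)$.

Finally, the part of $\Sigma$ over $M'$ has $(n+\rho-1)$-dimensional Hausdorff measure zero. Its points satisfy $\xi+\alpha\in W_x$ by Lemma \ref{range}(2), so they lie in the images of maps $\Psi_I$ for which $\{a_l(x)\}_{l\in I}$ is a basis of $W_x$. This suffices if $|I|<\rho-1$. If $|I|=\rho-1$, then for such $x$ the polynomial $t\mapsto\det\sigma(\Psi_I(x,t))$ is nonzero by ellipticity, so the relevant $(x,t)$ form a null set. A flat current of dimension $l$ whose support has $l$-dimensional Hausdorff measure zero vanishes \cite[4.1.20]{F}. This proves \eqref{stokes}.
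\end{proof}

\begin{rmk}
For a line bundle, $\sigma=\gamma(\zeta)$ with $\zeta=\xi+\alpha$, so $\kappa=n$. The same trace computation gives locally $\ch_m(\tau)=\pi^{-n/2}\tau^ne^{-\tau^2|\zeta|^2}\d\zeta_1\wedge\dots\wedge\d\zeta_n$. Theorem \ref{main1} then reads
\[
\sfl(r)=\frac1{(m+1)!}\Big(\frac r{2\pi}\Big)^{m+1}\int_M\alpha\wedge(\d\alpha)^m+O(r^{n/2}),
\]
in agreement with \eqref{aps} and \cite{DL}.
\end{rmk}

\subsection{The estimate in rank two}

Let $k=2$ and $\rho=3$. After translating $\xi$, the singular value decomposition gives frames in which
\[
L=\sum_{j=1}^3\gamma_j\otimes(\xi_j+s_jT_j),\qquad s_j\in\R,
\]
where the $T_j$ are the Pauli matrices, with $T_1T_2T_3=i$. Put
\[
\Pi=s_1s_2s_3,\qquad\beta_j=|s|^2-2s_j^2,\qquad P=|s|^4-4\sum_{j<l}s_j^2s_l^2 .
\]
The Clifford relations give $\tr L=0$, $\tr L^2=4(|\xi|^2+|s|^2)$, $\tr L^3=24\Pi$ and
\[
\tr L^4=4(|\xi|^2+|s|^2)^2+16\Big(\sum_js_j^2\xi_j^2+\sum_{j<l}s_j^2s_l^2\Big).
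\]
By Newton's identities,
\begin{equation}\label{char}
\begin{split}
\det(\lambda-L)&=\lambda^4-2(|\xi|^2+|s|^2)\lambda^2-8\Pi\lambda+\Delta,\\
\Delta&=|\xi|^4+2\sum_j\beta_j\xi_j^2+P .
\end{split}
\end{equation}
Note that $\beta_1^2-P=4s_2^2s_3^2$, and cyclically.

\begin{lem}\label{ranktwo}
For $t\leqslant1$, the set of $\xi\in\R^3$ for which $L$ has an eigenvalue in $[-t,t]$ has measure at most $Ct$, uniformly for bounded $s$. Hence \eqref{kappa} holds with $\kappa=n-2$.
\end{lem}

\begin{proof}
By scaling we may assume $|s_j|\leqslant1$. On the set in question $\xi$ is bounded, and $|\Delta|\leqslant v_0:=C(t|\Pi|+t^2)$ by \eqref{char}. Write $\xi=\sqrt u\,e$ with $e\in S^2$. Then $\d\xi=\frac12\sqrt u\,\d u\,\d e$ and
\[
\Delta=u^2+2\beta u+P,\qquad\beta=\sum_j\beta_je_j^2 .
\]
So the measure is at most $C\sqrt{v_0}$. If $v_0\geqslant2\Pi^2$, then $|\Pi|\leqslant Ct$ and we are done. Otherwise $t\leqslant C|\Pi|$. It then suffices to show that the push-forward of $\d\xi$ under $\Delta$ has density at most $C/|\Pi|$ on $[-2\Pi^2,2\Pi^2]$.

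For $v$ in this interval, let $z$ be a complex square root of $P-v$. The real solutions of $\Delta=v$ are $u=-\beta\pm\sqrt{\beta^2-z^2}$. They satisfy
\[
u\leqslant|\beta-z|+|\beta+z|,\qquad|\partial_u\Delta|=2|\beta-z|^{1/2}|\beta+z|^{1/2}.
\]
The density is therefore at most
\[
\int_{S^2}\big(|\beta-z|^{-1/2}+|\beta+z|^{-1/2}\big)\,\d e .
\]
Since $\beta_j^2-z^2\geqslant4\Pi^2+v\geqslant2\Pi^2$, we have $|\beta_j\pm z|\geqslant2c_0$ with $c_0=c\,\Pi^2$ and $c>0$ universal. If $|\mathrm{Im}\,z|\geqslant c_0$, the required bound is immediate. Otherwise each of the forms $Q=\sum(\beta_j\pm\mathrm{Re}\,z)e_j^2$ has all coefficients of modulus at least $c_0$, and we must show that $\int_{S^2}|Q|^{-1/2}\leqslant Cc_0^{-1/2}$.

This is clear if $Q$ is definite. If not, then $\pm Q=Ay^2-A'(1-y^2)$, where $y$ is one of the coordinates, $A\geqslant c_0$, and $A'\geqslant c_0$ depends only on the longitude. On $0\leqslant y\leqslant1$ this is the product of the factors $\sqrt A\,y\pm\sqrt{A'(1-y^2)}$. One factor is at least $\sqrt{c_0}$, and the other has derivative at least $\sqrt{c_0}$ and a zero $y_0$. Thus $|Q|\geqslant c_0|y-y_0|$, which proves the bound. The last assertion follows from \eqref{split}.
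\end{proof}

\subsection{The asymptotics of spectral flow and $\eta$-invariant}

\begin{proof}[Proof of Theorem \ref{main2}]
The formula follows from Theorem \ref{main1}, Proposition \ref{explicit} with $\beta=\theta\wedge\omega^{d-1}$, and Lemma \ref{generalk} or \ref{ranktwo}.

To construct examples, work in a small ball with an orthonormal coframe and a trivialization of $E$. Let $Y_1,\dots,Y_\rho$ be linearly independent trace-free Hermitian matrices. Choose a real one-form $\alpha$ and a bump function $f\geqslant0$ in the ball such that
\[
I_0=\int_Mf^\rho\,(\d\alpha)^p\wedge e^{2p+1}\wedge\dots\wedge e^n\neq0 .
\]
For $\lambda\in\R$ put
\begin{equation}\label{family}
a_\lambda=i\lambda\alpha+if\sum_jY_je^{2p+j}.
\end{equation}
Then $\W$ is parametrized over $\{f>0\}$ by $\xi=-\lambda\alpha+f\sum t_je^{2p+j}$, and $\nu=\frac12\sig L(t+Y)$. Expanding $\omega^d$ shows that $H(a_\lambda)$ is a polynomial in $\lambda$. Its coefficient of $\lambda^p$ is
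\begin{equation}\label{topH}
c_1I_0\,v(Y),\qquad v(Y)=\tfrac12\int_{\R^\rho}\sig L(t+Y)\,\d t,
\end{equation}
with a universal constant $c_1\neq0$.

For $k\geqslant2^{(\rho-1)/2}$ take $Y_j=\gamma_j\oplus0$. The zero block contributes no signature. By spin invariance, the signature of the other block depends only on $|t|$, so let $t$ lie on the last axis. The involutions $G_j=\gamma_j\otimes\gamma_j$ commute, and their product is scalar. Those with $j<\rho$ have one-dimensional joint eigenspaces, one for each choice of signs. So $G=\sum_{j<\rho}G_j$ has a symmetric spectrum of even integers and a nonzero kernel, on which $G_\rho$ is scalar. Now
\[
L(t+Y)=G_\rho+(|t|\gamma_\rho\otimes1+G).
\]
The bracket commutes with $G_\rho$ and has square $|t|^2+G^2$. Hence $L(t+Y)$ is invertible for $|t|\neq1$. Its signature is zero for $|t|>1$. For $|t|<1$ it equals its value at $t=0$, which is $\pm\dim\ker G$. So $v(Y)\neq0$, and $H(a_\lambda)\neq0$ for large $\lambda$.
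\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The Chern--Simons integral depends only on the endpoints of the path of connections. We first add $ir\alpha$ and then $ra^0$. The first segment contributes a polynomial of degree at most $m+1<d$. On the second, a term of degree $l$ in $r$ contains some number $j$ of one-forms $a^0$, and $l-j$ two-forms $\d\alpha$ or $\d^{\nabla^E}a^0$. It vanishes unless $j\leqslant\rho$ and $j+2(l-j)\leqslant n$. Thus $l\leqslant d$, and the formula follows from \eqref{aps} and Theorem \ref{main2}.

(1) For the family \eqref{family}, the same count shows that the coefficient of $\lambda^p$ in $H_{\CS}(a_\lambda)$ is
\begin{equation}\label{topCS}
c_2I_0\sum_{\pi\in\mathfrak S_\rho}\sgn(\pi)\tr[Y_{\pi(1)}\cdots Y_{\pi(\rho)}],\qquad c_2\neq0 .
\end{equation}
For $\rho\leqslant2k-1$ this alternating form represents the primitive generator of $H^\rho(SU(k);\C)$, so we can choose $Y$ on which it is nonzero.

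Now replace $Y_\rho$ by $uY_\rho$ and let $u\downarrow0$. Then \eqref{topCS} is multiplied by $u$. We claim that $v=o(u)$. Write $t=(t',t_\rho)$ and
\[
L(t+Y)=L'(t')+\gamma_\rho\otimes(t_\rho+uY_\rho).
\]
By Lemma \ref{range}(2), a nonzero signature requires $|t'|\leqslant C$ and $|t_\rho|\leqslant Cu$. The matrix $L'$ anticommutes with $\gamma_\rho$, so it has signature zero. A nonzero signature therefore also requires $L'(t')$ to have an eigenvalue in $[-Cu,Cu]$. The set of such $t'$ decreases to the null set $\{\det L'=0\}$, which proves the claim. So \eqref{topH} and \eqref{topCS} differ for small $u$, and (1) follows by taking $\lambda$ large.

(2) In the frames used for \eqref{char}, $\tr[a^3]=12\Pi\,\d\mathrm{vol}$. By \eqref{aps},
\[
H_{\CS}(a)=-\frac1{12\pi^2}\int_M\tr[a^3]=-\frac1{\pi^2}\int_M\Pi .
\]
An invertible trace-free Hermitian $4\times4$ matrix has signature zero if its determinant is positive. Otherwise its signature is $\pm2$, with sign opposite to that of the trace of its cube. Hence
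\[
H(a)=-\frac1{8\pi^3}\int_M\sgn(\Pi)\,\vol\{\xi:\Delta<0\}.
\]
By Lemma \ref{range}(2), the set $\{\Delta<0\}$ lies in the ellipsoid with semi-axes $|s_j|$, whose volume is $\frac43\pi|\Pi|$. If all $|s_j|$ are equal, then $\Delta=(|\xi|^2-s_1^2)(|\xi|^2+3s_1^2)$, and the set fills the ellipsoid.

The set is nonempty whenever $\Pi\neq0$. Indeed, let $|s_1|$ be the largest of the $|s_j|$. On the first axis, $\Delta=(\xi_1^2+\beta_1)^2-4s_2^2s_3^2$ changes sign at $\xi_1^2=s_1^2-(|s_2|-|s_3|)^2>0$. This proves (2).
\end{proof}

\begin{rmk}\label{sphere}
The factor $\frac16$ can be checked by hand. Let $a$ be the Maurer--Cartan form on the unit sphere $S^3=SU(2)$, suitably oriented. On the $2j+1$ Peter--Weyl blocks of spin $j$, with angular momentum matrices $J_l$,
\[
D_r=\tfrac32+\sum_lT_l\otimes(2J_l\otimes1+r\,1\otimes T_l).
\]
In total spin $j+1$ the eigenvalue is $r+2j+\frac32$, and in total spin $j-1$ it is $r-2j-\frac12$. In total spin $j>0$ we get a $2\times2$ matrix with determinant $-3(r-\frac12)^2-4j(j+1)<0$. In total spin $j=0$ the eigenvalue is $\frac32-3r$. So, away from the crossings,
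\[
\sfl(r)=\sum_{0\leqslant l<r-1/2}(l^2-1)=\tfrac13r^3+O(r^2),\qquad\text{while}\qquad\CS(r)=2r^3-3r^2 .
\]
The jumps of $\sfl(r)$ have order $r^2=r^{n-1}$.
\end{rmk}

\subsection{Proof of Theorem \ref{main4}}

The symbol $\sigma$ is called \emph{microhyperbolic} if at each point of $\Sigma$ there is a tangent vector $v$ such that the form $\nabla_v\sigma$ is positive definite on $\ker\sigma$. This condition on $a$ is $C^1$-open. We use Ivrii's sharp Weyl law \cite[Chapter 4]{I}; see also \cite[Chapter 12]{DS}. It states that if $\sigma$ is microhyperbolic, then there is $\lambda_0>0$ such that, uniformly for intervals $\mathcal J\subset[-\lambda_0,\lambda_0]$,
\begin{equation}\label{ivrii}
\Tr1_{\mathcal J}(hD_0+V)=(2\pi h)^{-n}\int_{T^*M}\tr1_{\mathcal J}(\sigma)+O(h^{1-n}).
\end{equation}

\begin{lem}
If $\sigma$ is microhyperbolic, then $\sfl(r)=H(a)r^n+O(r^{n-1})$.
\end{lem}

\begin{proof}
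Use \eqref{smooth} with $B_s=hD_s$, $h=1/r$, and an even $\phi\in C_c^\infty(-\lambda_0,\lambda_0)$. The smooth functional calculus \cite[Chapters 8, 9]{DS} evaluates the integral as
\[
(2\pi h)^{-n}\int_{T^*M}\tr[\Phi(\sigma)-\Phi(\gamma)]+O(h^{1-n}).
\]
The function $g$ is a superposition of indicator functions of intervals, so \eqref{ivrii} holds with $g$ in place of $1_{\mathcal J}$. Next, $g(\lambda)-g(2\lambda)$ is smooth and odd, and $\gamma$ has symmetric spectrum. Hence $\Tr[g(hD_0)-g(2hD_0)]=O(h^{1-n})$, and dyadic summation gives $\Tr g(hD_0)=O(h^{1-n})$. Finally, $\tr[\Phi(\sigma)+g(\sigma)-\Phi(\gamma)]=\nu$ almost everywhere.
\end{proof}

It remains to prove that microhyperbolicity is dense. Call an $n$-tuple $Y$ \emph{good} if some $L(Y')$ is positive definite on $K=\ker L(Y)$. The other tuples form a semialgebraic set $\mathscr B$.

\begin{lem}\label{bad}
Under the hypotheses of Theorem \ref{main4}, $\mathscr B$ has codimension greater than $2n$.
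\end{lem}

\begin{proof}
Let $n=3$ and $Y\in\mathscr B$. By separation, there is a nonzero $\Xi\geqslant0$ with range in $K$ that is orthogonal to every $L(Y')$. Since $1,\gamma_1,\gamma_2,\gamma_3$ span $\mathrm{End}\,S$, it has the form $1\otimes\Xi'$. So $K\supset S\otimes v$ for some $v\neq0$, and $Y_jv=0$ for all $j$. This condition has codimension at least $3(2k-1)-(2k-2)\geqslant7$.

Now let $k\geqslant2^nn^2$ and $Y\in\mathscr B$. Choose $l=\min(\dim K,n)$ independent vectors in $K$, and regard them as a linear map $\Psi:\C^k\to S\otimes\C^l$. Then
\begin{equation}\label{ker}
\sum_j\gamma_j\Psi Y_j^{\mathsf T}=0 .
\end{equation}

Suppose first that $\Psi$ is onto. Then $\Psi Y_1'^{\mathsf T}\Psi^*$ is an arbitrary Hermitian matrix, so $L(Y')$ restricts to an arbitrary Hermitian form on the span of the chosen vectors. As $Y$ is not good, $l=n$. If $Y'$ is tangent at $Y$ to a submanifold on which $\dim K$ is constant, then the form $L(Y')$ vanishes on $K$. Such a submanifold therefore has codimension at least $n^2>2n$.

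Suppose next that the image $T$ of $\Psi$ has dimension $e<2^ml$. Then $\dim\sum_j\gamma_jT\geqslant e+1$. Otherwise $T$ would be invariant under the products $\gamma_j\gamma_{j'}$, which generate $\mathrm{End}\,S$. It would then be $S$ tensored with a proper subspace of $\C^l$, contradicting the independence of the chosen vectors.

The blocks of the $Y_j^{\mathsf T}$ from $\ker\Psi$ to its orthogonal complement are unconstrained complex matrices. So \eqref{ker}, restricted to $\ker\Psi$, imposes at least $2(k-e)(e+1)$ real conditions on $Y$. The maps $\Psi$ of rank $e$ depend on $2e(k-e+2^ml)$ real parameters. The codimension is thus at least
\[
2k-2e(1+2^ml)>2(k-4^mn^2)>2n.\qedhere
\]
\end{proof}

Partition the space of tuples into finitely many $\mathrm{Spin}(n)\times U(k)$-invariant semialgebraic submanifolds, compatibly with $\mathscr B$ and with $\dim K$. They define submanifolds of the associated bundle over $T^*M$. Let $a$ vary in a finite-dimensional affine space whose directions span each fibre. By parametric transversality, the section $\xi+X(x)$ is transverse to all these submanifolds for almost every such $a$. By Lemma \ref{bad} it then misses $\mathscr B$.

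At a point of $\Sigma$, choose $Y'$ with $L(Y')>0$ on $K$. By transversality, $Y'=\nabla_v(\xi+X)+Y''$ for some $v$, with $Y''$ tangent to the stratum. The form $L(Y'')$ vanishes on $K$, so $\nabla_v\sigma>0$ on $K$. Hence $\sigma$ is microhyperbolic, and Theorem \ref{main4} is proved. \qed

\begin{thebibliography}{99}
\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I, III, \emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43--69; 79 (1976), 71--99.
\bibitem{BD} D. Berenstein and E. Dzienkowski, Matrix embeddings on flat $\R^3$ and the geometry of membranes, \emph{Phys. Rev. D} 86 (2012), 086001.
\bibitem{B} J.-M. Bismut, Superconnection currents and complex immersions, \emph{Invent. Math.} 99 (1990), 59--113.
\bibitem{DL} X. Dai and Y. Li, Asymptotic spectral flow, arXiv:2207.04811.
\bibitem{DLS} P. DeBonis, T. Loring and R. Sverdlov, Surfaces and hypersurfaces as the joint spectrum of matrices, \emph{Rocky Mountain J. Math.} 52 (2022).
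\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.
\bibitem{ENN} G. Elliott, T. Natsume and R. Nest, The Atiyah--Singer index theorem as passage to the classical limit in quantum mechanics, \emph{Comm. Math. Phys.} 182 (1996), 505--533.
\bibitem{Fa} F. Faure, Manifestation of the topological index formula in quantum waves and geophysical waves, \emph{Ann. H. Lebesgue} 6 (2023), 449--492.
\bibitem{F} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Fe} B. Fedosov, \emph{Deformation Quantization and Index Theory}, Akademie Verlag, 1996.
\bibitem{G1} E. Getzler, The odd Chern character in cyclic homology and spectral flow, \emph{Topology} 32 (1993), 489--507.
\bibitem{G2} E. Getzler, Cartan homotopy formulas and the Gauss--Manin connection in cyclic homology, \emph{Israel Math. Conf. Proc.} 7 (1993), 65--78.
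\bibitem{H} P. Ho\v{r}ava, Stability of Fermi surfaces and K theory, \emph{Phys. Rev. Lett.} 95 (2005), 016405.
\bibitem{I} V. Ivrii, \emph{Microlocal Analysis and Precise Spectral Asymptotics}, Springer, 1998.
\bibitem{PS} E. Prodan and H. Schulz-Baldes, \emph{Bulk and Boundary Invariants for Complex Topological Insulators}, Springer, 2016.
\bibitem{Q} D. Quillen, Superconnections and the Chern character, \emph{Topology} 24 (1985), 89--95.
\bibitem{S1} N. Savale, Asymptotics of the eta invariant, \emph{Comm. Math. Phys.} 332 (2014), 847--884.
\bibitem{S2} N. Savale, Koszul complexes, Birkhoff normal form and the magnetic Dirac operator, \emph{Anal. PDE} 10 (2017), 1793--1844.
\bibitem{S3} N. Savale, A Gutzwiller type trace formula for the magnetic Dirac operator, \emph{Geom. Funct. Anal.} 28 (2018), 1420--1486.
\bibitem{T1} C. H. Taubes, Asymptotic spectral flow for Dirac operators, \emph{Comm. Anal. Geom.} 15 (2007), 569--587.
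\bibitem{T2} C. H. Taubes, The Seiberg--Witten equations and the Weinstein conjecture, \emph{Geom. Topol.} 11 (2007), 2117--2202.
\bibitem{Ts} C.-J. Tsai, Dirac spectral flow on contact three manifolds I: eigensection estimates and spectral asymmetry, arXiv:1307.4604.
\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.
\end{thebibliography}
\end{document}
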